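\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\usepackage{amssymb}

\begin{document}

\title[Commutators of small degree]
{A short proof for commutators of small degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16S10; 16U70; 16W60.}

\begin{abstract}
Let $K\langle x,y\rangle$ be the free associative algebra over a field $K$.
Drensky and Yu disproved a conjecture of Yu by constructing algebraically
independent polynomials $f,g\in K\langle x,y\rangle$ of degrees $6k+3$ and
$4k+2$ which generate their centralizers and have a commutator of degree
$2k+5$. We give a short proof of their theorem which is valid over every field
and uses no structure theory of free algebras. Division of $f$ by $g$ from both
sides gives the commutator in one line. The independence and the centralizers
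are obtained by looking at the monomials which begin with $y$. The same two
divisions give their counterexample to a conjecture of Makar-Limanov and Yu
on Malcev -- Neumann series.
\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a field and let $K\langle X\rangle$ be the free associative algebra
on a finite set $X$. Two polynomials $f,g\in K\langle X\rangle$ are
algebraically independent if $P(f,g)\not=0$ for all nonzero polynomials $P$ in
two noncommuting variables. We say that $f$ generates its centralizer $C(f)$
if $C(f)=K[f]$.

In characteristic zero, Makar-Limanov and Yu \cite{MLY} bounded the degree of
$P(f,g)$ from below in terms of the degree of $[f,g]=fg-gf$. To apply this
bound to tame automorphisms one would like to know that $[f,g]$ cannot have
small degree. This led to two conjectures, both stated in characteristic zero,
see \cite{DY}.

\begin{conjecture}\label{first conjecture}
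{\rm (Yu)}
The inequality
\[
\deg([f,g])>\min\{\deg(f),\deg(g)\}
\]
holds for all algebraically independent $f,g\in K\langle X\rangle$ such that
$C(f)=K[f]$, $C(g)=K[g]$, the leading homogeneous components of $f$ and $g$ are
algebraically dependent, $\deg(f)\nmid\deg(g)$ and $\deg(g)\nmid\deg(f)$.
\end{conjecture}

\begin{conjecture}\label{second conjecture}
{\rm (Makar-Limanov and Yu)}
Suppose that $C(g)=K[g]$ and that the leading homogeneous component of $g$ is
an $n$-th power in $K\langle X\rangle$. If $m>n$ and $n\nmid m$, then some
monomial of positive degree in the Malcev -- Neumann series $g^{m/n}$ involves
the inverse of a variable.
\end{conjecture}

Drensky and Yu \cite[Theorems 3.1 and 4.2]{DY} disproved both conjectures with
one family of examples, which they found by describing $K\langle X\rangle$ as a
bimodule over the algebra generated by a monomial. Their proof of the first
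theorem splits $[f,g]$ into three commutators and expands each of them into
monomials. The independence of $f$ and $g$ then comes from the theorem that any
two noncommuting elements of $K\langle X\rangle$ are algebraically independent,
see Cohn \cite{C}. They recall the theorem of Bergman \cite{B1} that the
centralizer of a nonconstant element has the form $K[h]$, but leave the
equalities $C(f)=K[f]$ and $C(g)=K[g]$ without verification. Later Li and Yu
\cite{LY} treated the same examples in positive characteristic, referring to
\cite{DY} for the proof of the first theorem. Sela \cite[Theorem 3.1]{S} showed
combinatorially that a polynomial generates its centralizer if its leading
component is a monomial which is not a proper power. This does not apply here,
since the leading components are a cube and a square.

In this note we prove all assertions of \cite[Theorem 3.1]{DY} directly, over an
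arbitrary field. The polynomials $f,g$ and the relation $vu=uw$ between the
monomials from which they are built are due to Drensky and Yu. Our
simplification comes from two observations. The first is that
\[
f=gu+uv=ug+wu,
\]
which makes the expansion of the commutator unnecessary. The second is that
each of $f$ and $g$ has exactly one monomial beginning with $y$. This replaces
the theorems of Cohn and Bergman. Apart from the basis of monomials, we use only
that the free algebra has no zero divisors. Division with remainder, sorting
monomials by their beginnings, and passing from right linear independence to
algebraic independence are classical devices, see \cite{C}, but we need none of
the theorems about them. In the last section we obtain
\cite[Theorem 4.2]{DY} from the first observation, without expanding $g^{1/2}$
into a series.

\section{The beginnings of monomials}

Let $A=K\langle x,y\rangle$. Monomials are words in $x$ and $y$, including the
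empty word $1$. For $a\in A$ we denote by $\pi(a)$ the sum of those terms of $a$
which begin with $y$. Clearly,
\begin{equation}\label{projection}
\pi(ab)=\pi(a)b\quad\text{if $a$ has no constant term.}
\end{equation}

\begin{lemma}\label{centralizer}
Let $p\in A$ be such that $\pi(p)=m$ is a monomial. If the lowest homogeneous
component of $p$ contains a monomial beginning with $x$ and a monomial beginning
with $y$, then $C(p)=K[p]$.
\end{lemma}

\begin{proof}
We show that every $h\in C(p)$ belongs to $K[p]$, by induction on $\deg(h)$.
Subtracting a constant, we may assume that $h$, like $p$, is nonzero and has no
constant term. Applying $\pi$ to $hp=ph$ we obtain $\pi(h)p=mh$. Write
$\pi(h)=mq+e$, where no monomial of $e$ begins with $m$. Then
\[
ep=m(h-qp).
\]
Suppose that $e\not=0$ and let $t$ be a monomial of least degree in $e$. The
lowest component of $ep$ is the product of the lowest components of $e$ and
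$p$, and no terms cancel in a product of homogeneous polynomials. Hence $ep$
contains two monomials of the form $tx\cdots$ and $ty\cdots$. Both begin with
$m$, so $t$ begins with $m$, a contradiction.

Thus $e=0$ and $h=qp$. Now $[q,p]p=[h,p]=0$ gives $q\in C(p)$. By induction
$q\in K[p]$, and hence $h\in K[p]$.
\end{proof}

\section{The example against Conjecture \ref{first conjecture}}

The following is \cite[Theorem 3.1]{DY}; for its statement in positive
characteristic see \cite{LY}.

\begin{theorem}\label{main theorem}
Let $K$ be any field, $k\geq 2$, and
\[
u=(xy)^kx,\quad v=xy,\quad w=yx,\quad s=v+w,
\]
\[
f=u^3+uv+uw+wu,\quad g=u^2+s.
\]

{\rm (i)} The leading homogeneous components of $f$ and $g$ are algebraically
dependent, $\deg(f)\nmid\deg(g)$, $\deg(g)\nmid\deg(f)$, and
\[
\deg([f,g])=2k+5<\deg(g)=4k+2<\deg(f)=6k+3.
\]
In particular,
\[
\frac{\deg([f,g])}{\deg(g)}=\frac{1}{2}+\frac{2}{2k+1}
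\]
tends to $1/2$ from above as $k\to\infty$.

{\rm (ii)} $C(f)=K[f]$ and $C(g)=K[g]$.

{\rm (iii)} The polynomials $f$ and $g$ are algebraically independent.
\end{theorem}

\begin{proof}
(i) The leading components $u^3$ and $u^2$ commute, and their degrees $6k+3$ and
$4k+2$ have ratio $3/2$. Since $vu=(xy)^{k+1}x=uw$, we have
\begin{equation}\label{division}
f=gu+uv=ug+wu.
\end{equation}
Using (\ref{division}) and then $uvu^2=u^2wu$, we obtain
\[
[f,g]=(gu+uv)g-g(ug+wu)=uvg-gwu=uvs-swu.
\]
This polynomial is homogeneous of degree $2k+5$. It is nonzero because $\pi$
sends it to $-w^2u$.

(ii) Lemma \ref{centralizer} applies, because $\pi(f)=wu$, $\pi(g)=w$, and the
lowest components of $f$ and $g$ are $uv+uw+wu$ and $v+w$.

(iii) Suppose that $P(f,g)=0$, where $0\not=P\in A$ has the least possible degree.
Since $f$ and $g$ have no constant terms, neither has $P$, and $P=xP_1+yP_2$.
Hence $fa+gb=0$, where $a=P_1(f,g)$ and $b=P_2(f,g)$. Applying $\pi$ we obtain
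$wua+wb=0$, i.e., $b=-ua$. By (\ref{division}),
\[
0=fa+gb=(f-gu)a=uva.
\]
Thus $a=b=0$. The minimality of $\deg(P)$ gives $P_1=P_2=0$, a contradiction.
\end{proof}

The proof shows where the cancellation in $[f,g]$ comes from. By
(\ref{division}), the left and right divisions of $f$ by $g$ have the same
quotient $u$. So $gug$ drops out of the commutator and only the remainders $uv$
and $wu$ contribute. These remainders are intertwined by the leading monomial
$u^2$ of $g$, which therefore drops out as well.

\section{Square roots in the Malcev -- Neumann algebra}

In this section the characteristic of $K$ is different from $2$. As in
\cite{DY,MLY}, we extend the degree to the free group on $x,y$ by
$\deg(x^{-1})=\deg(y^{-1})=-1$, and fix a linear order of this group which is
compatible with multiplication and in which elements of larger degree are
larger. The Malcev -- Neumann algebra ${\mathcal A}(x,y)$, see \cite{M,N},
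consists of the formal sums of group elements with coefficients in $K$ such that
every nonempty subset of the support has a largest element. The degree of a
nonzero series is that of its leading term, and the leading term of a product is
the product of the leading terms.

In characteristic zero, a series whose leading term is an $n$-th power is itself
an $n$-th power, by a lemma of Bergman \cite{B2}. This gives a meaning to
$g^{m/n}$ in Conjecture \ref{second conjecture} and is not used in the proof
below. Together with Theorem \ref{main theorem} (ii), the next statement gives
\cite[Theorem 4.2]{DY}.

\begin{theorem}\label{second theorem}
Let $f$ and $g$ be as in Theorem \ref{main theorem} and let $\rho^2=g$, where
$\rho\in{\mathcal A}(x,y)$. Then $\rho^3=\pm f+\delta$, where all monomials of
$\delta$ have degree at most $3-2k<0$. In particular, no monomial of positive
degree in $\rho^3$ involves $x^{-1}$ or $y^{-1}$.
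\end{theorem}

\begin{proof}
By (\ref{division}) and $vu=uw$,
\[
f^2=(gu+uv)(ug+wu)=gu^2g+gvu^2+u^2wg+uvwu.
\]
Subtracting this from $g^3=gu^2g+gvg+gwg$, we obtain
\[
g^3-f^2=gvs+swg-uvwu,
\]
which has degree at most $4k+6$.

Square roots in an ordered group are unique, so the leading term of $\rho$ is
$\pm u$. Changing the sign of $\rho$ if necessary, we assume that it is $u$. For
$\delta=\rho^3-f$ we have
\[
g^3-f^2=\rho^3\delta+\delta f.
\]
If $\delta\not=0$ has leading term $\beta z$, where $0\not=\beta\in K$ and $z$ is
a group element, then the two summands on the right have leading terms
$\beta u^3z$ and $\beta zu^3$. The larger of the monomials $u^3z$ and $zu^3$
survives in the sum, even if they coincide, because $2\beta\not=0$. Hence
$6k+3+\deg(\delta)\leq 4k+6$, i.e., $\deg(\delta)\leq 3-2k$.
\end{proof}

\end{document}
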